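\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\Rp}{\mathbb R_{>0}}
\newcommand{\Rnn}{\mathbb R_{\ge0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{\mathcal E_\eps}
\newcommand{\md}{\mathcal D}
\newcommand{\mr}{\mathcal R}
\newcommand{\mb}{\mathcal B}
\newcommand{\mh}{\mathcal H}
\newcommand{\prb}{\mathcal P_2(\Rd)}
\newcommand{\sspc}{\mathfrak X_0}
\newcommand{\wass}{\mathbf W}
\newcommand{\dst}{\mathbf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dff}{\mathrm D}
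\newcommand{\rrho}{{\bm\rho}}
\newcommand{\xxi}{{\bm\xi}}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\pp}{{\mathbf p}}
\newcommand{\qq}{{\mathbf q}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\zz}{{\mathbf z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of equilibration with nonlocal interaction]{A short proof of equilibration for cross diffusion systems with nonlocal interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matthes and Parsch proved that a two-species aggregation-diffusion system with uniformly convex attraction still converges exponentially to a compactly supported equilibrium when a cross diffusion of small strength $\eps$ is added, and that the rate drops by at most $O(\eps)$. We give a short, self-contained proof of their theorem under the same hypotheses, including the construction of weak solutions.

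The main point is that the non-convex energy itself satisfies an HWI inequality up to factors $1+O(\eps)$. No auxiliary Lyapunov functional is needed, and the energy decays with prefactor one. In addition, a single variation of the transport plan gives the Euler-Lagrange system both for the equilibrium and for each step of the minimizing movement scheme, without any approximation of the data.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the system
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\rho_1=\dv\big(\rho_1\nabla[F_1'(\rho_1)+\eps\partial_{r_1}h(\rho_1,\rho_2)+K*\rho_2]\big),\\
\partial_t\rho_2=\dv\big(\rho_2\nabla[F_2'(\rho_2)+\eps\partial_{r_2}h(\rho_1,\rho_2)+K*\rho_1]\big)
\end{cases}
\end{equation}
for two probability densities $\rrho=(\rho_1,\rho_2)$ on $\Rd$. The convex functions $F_1,F_2$ produce degenerate diffusion within each species. The species attract each other through a kernel $K$ with $\nabla^2K\ge\lambda\mathbf 1$, $\lambda>0$, and they are coupled locally through $h$. Formally, \eqref{eq:system} is the Wasserstein gradient flow of
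\begin{equation*}
\me(\rrho):=\int_\Rd\big[F_1(\rho_1)+F_2(\rho_2)+\eps h(\rho_1,\rho_2)+\rho_1K*\rho_2\big]\dd x .
\end{equation*}

\subsection{Motivation: equilibration without convexity}
For $\eps=0$, the energy is $\lambda$-convex along geodesics once the joint center of mass is fixed \cite{McC,Zinsl}, and convergence at rate $\lambda$ follows from general theory \cite{AGS}. Beck, Matthes and Zizza \cite{BMZ} studied the analogous system with external potentials. They showed that cross diffusion destroys even semi-convexity, but that convergence survives at a rate $\lambda-O(\eps)$. Matthes and Parsch \cite{MP} obtained this rate for \eqref{eq:system}, where the energy may also fail to be convex under affine interpolation. For related results on existence see \cite{DEF,DJ}, and for decay on bounded domains see \cite{ARSW,GJ}.

The proof in \cite{MP} is the only one we know of. It splits $\me$ into an $\eps$-dependent convex Lyapunov functional and a remainder, and compares both their values and their slopes. The solution is built there in two approximation stages, with the help of an auxiliary heat flow and the compactness theorem of \cite{RS}. Our purpose is to reach the same theorem without these devices.

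\subsection{Main result}
Let $\prb$ be the set of probability measures with finite second moment, put $j':=3-j$, and let
\begin{equation*}
\sspc:=\Big\{\rrho\in\prb^2:\ \int_\Rd x\,(\rho_1+\rho_2)\dd x=0\Big\}.
\end{equation*}

\begin{theorem}\label{thm:main}
Under Hypotheses \ref{hyp:general} and \ref{hyp:theta} below, there are $\bar\eps,C_0,C>0$, depending only on $d,F_1,F_2,h,K$, such that for each $\eps\in(0,\bar\eps]$ one has $\lambda_\eps:=\lambda-C_0\eps>0$ and the following.
\begin{itemize}
\item There is exactly one minimizer $\bar\rrho$ of $\me$ in $\sspc$. Its components are continuous, radial and of compact support, and there are $C_1,C_2>0$ with
\begin{equation}\label{eq:EL}
F_j'(\bar\rho_j)+\eps\partial_{r_j}h(\bar\rrho)=(C_j-K*\bar\rho_{j'})_+,\qquad j=1,2.
\end{equation}
\item Each $\rrho^0\in\sspc$ of finite energy is the initial value of a curve $\rrho:[0,\infty)\to\sspc$ that is continuous in the Wasserstein distance and solves \eqref{eq:system} weakly. That is, $F_j'(\rho_j)$ and $\partial_{r_j}h(\rrho)$ lie in $L^2_{loc}([0,\infty);H^1_{loc}(\Rd))$, and
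\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\Rd\Big[\rho_j\partial_t\zeta-\rho_j\nabla\big[F_j'(\rho_j)+\eps\partial_{r_j}h(\rrho)+K*\rho_{j'}\big]\cdot\nabla\zeta\Big]\dd x\dd t=0
\end{equation}
for $j=1,2$ and all $\zeta\in C_c^\infty(\Rp\times\Rd)$.
\item For all $t\ge0$, this solution satisfies
\begin{align}
\me(\rrho(t))-\me(\bar\rrho)&\le e^{-2\lambda_\eps t}\big(\me(\rrho^0)-\me(\bar\rrho)\big),\label{eq:decay}\\
\|\rrho(t)-\bar\rrho\|_{L^1}^2&\le Ce^{-2\lambda_\eps t}\big(\me(\rrho^0)-\me(\bar\rrho)\big).\label{eq:decayL1}
\end{align}
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{MP}, with the small improvement that the prefactor in \eqref{eq:decay} is one.

\subsection{Strategy of proof}
The mechanism is visible in finite dimensions. Let $E=E_0+\eps\Phi$ on $\R^n$ with a $\lambda$-convex $E_0$. Let $\bar x$ minimize $E$, and put $w=|x-\bar x|$. The tangent inequality for $E_0$ at $x$ gives
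\begin{equation*}
E(x)-E(\bar x)+\frac\lambda2w^2\le w|\nabla E(x)|+\eps S,\qquad S:=\Phi(x)-\Phi(\bar x)-\nabla\Phi(x)\cdot(x-\bar x).
\end{equation*}
Semi-convexity of $\Phi$ would give $S\le Cw^2$. But the much weaker bound
\begin{equation}\label{eq:cartoon}
S\le C\big(E(x)-E(\bar x)+w^2+w|\nabla E(x)|\big)
\end{equation}
is enough, because all three terms already occur in the inequality. Absorbing them and optimizing in $w$ yields $|\nabla E|^2\ge2(\lambda-C_0\eps)(E-\min E)$. So $E$ itself decays at the desired rate along its gradient flow.

For \eqref{eq:system}, this is a perturbation of the HWI inequality \cite{OV} and of its transport proof \cite{CMV,CGH}. The verification of \eqref{eq:cartoon} is short because we write the coupling as a function of the pressures $F_j'(\rho_j)+\eps\partial_{r_j}h(\rrho)$, extended by zero to negative values. The positive part in \eqref{eq:EL} is then invisible to the coupling, so the free boundary of $\bar\rrho$ needs no separate treatment.

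The second simplification concerns existence. We vary the transport plan rather than the density in the minimizing movement scheme \cite{JKO}. Uniqueness of Kantorovich potentials then plays no role, and the pressures are locally Lipschitz after one step from arbitrary data. The optimality condition found in this way is the Cournot-Nash condition known from game theory \cite{BC,MMP}.

Several ingredients are borrowed. The idea of comparing $\partial_{r_j}h(\rrho)$ with its equilibrium value comes from \cite{BMZ,MP}, and \eqref{eq:z} is a variant of the key estimate there. The bounds \eqref{eq:hess} and \eqref{eq:thetabreg} and Lemmas \ref{lem:bounds}, \ref{lem:steady}, \ref{lem:B} and \ref{lem:CK} have close counterparts in \cite{MP}. The argument for Lemma \ref{lem:step} is due to Chen, Chewi, Salim and Wibisono \cite[Appendix B.2]{CCSW} in the Euclidean case. The use of the entropy in Lemma \ref{lem:H1} follows a known pattern, see \cite{DJ}. All of these are proved below.

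\subsection{Outline}
Section \ref{sec:prelim} contains the hypotheses and the basic inequalities. In Section \ref{sec:min} we treat the stationary and the time-discrete minimization problems together. The weak solution is constructed in Section \ref{sec:jko}. Uniqueness of the minimizer and the decay estimates follow in Section \ref{sec:exp}.

\section{Preliminaries and hypotheses}\label{sec:prelim}

\subsection{Notations and standard facts}
Absolutely continuous measures are identified with their densities, and $\me=+\infty$ unless both components have a density. Integrals without a domain are over $\Rd$. We write $\wass$ for the $L^2$-Wasserstein distance, which is narrowly lower semi-continuous. For pairs of measures and pairs of vector fields, respectively, let
\begin{equation*}
\dst(\rrho,\hat\rrho)^2:=\sum_j\wass(\rho_j,\hat\rho_j)^2,\qquad
\langle\vv,\xxi\rangle_\rrho:=\sum_j\int\rho_j\,v_j\cdot\xi_j\dd x,\qquad\|\vv\|_\rrho^2:=\langle\vv,\vv\rangle_\rrho .
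\end{equation*}

We use the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Vill}. Between two densities $\rho,\eta\in\prb$ there is a unique optimal plan. It is induced by a map $T=\nabla\phi$ with $\phi$ convex, and
\begin{equation}\label{eq:jacobian}
\rho=\eta(T)\det\nabla^2\phi\qquad\rho\text{-a.e.}
\end{equation}
Here $\nabla^2\phi$ is the Hessian in Alexandrov's sense. In the interior of the domain of $\phi$, the function $\tr\nabla^2\phi$ is the absolutely continuous part of the non-negative measure $\Delta\phi$.

\subsection{Hypotheses}
The assumptions are those of \cite{MP}.

\begin{hypothesis}\label{hyp:general}
The kernel $K\in C^2(\Rd)$ is radial and non-negative, with $K(0)=0$ and $\lambda\mathbf 1\le\nabla^2K\le C_K\mathbf 1$ for some $\lambda>0$. The coupling $h\in C^2(\Rnn^2)$ and its gradient vanish on $\partial\Rnn^2$. The functions $F_j\in C^2(\Rnn)$ satisfy
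\begin{itemize}
\item $F_j(0)=F_j'(0)=0$, and $F_j''>0$ on $\Rp$;
\item $\liminf_{r\to\infty}F_j''(r)>0$ and $\limsup_{r\to\infty}F_j'(r)/F_j(r)<\infty$;
\item $m_jr^{\beta_j}\le F_j''(r)\le M_jr^{\beta_j}$ on $[0,r_0]$, for some $m_j,M_j,r_0>0$ and $\beta_j\ge0$;
\item McCann's condition $F_j(r)-rF_j'(r)+r^2F_j''(r)\ge0$.
\end{itemize}
\end{hypothesis}

In the variables $u_j=F_j'(r_j)$, define $\theta=(\theta_1,\theta_2)$ on $\Rnn^2$ by $\theta(\uu):=\nabla h(\rr)$, and let $\theta_{j,i}(\uu):=\partial_{u_i}\theta_j(\uu)=\partial_{r_i}\partial_{r_j}h(\rr)/F_i''(r_i)$.

\begin{hypothesis}\label{hyp:theta}
For $i,j\in\{1,2\}$, the function $\theta_{j,i}$ is locally Lipschitz on $\Rnn^2$, and with some $\kappa>0$,
\begin{equation}\label{eq:swap}
|\theta_{j,i}(\uu)|\le\kappa\min\Big\{1,u_1,u_2,\sqrt{r_i/r_j}\Big\}.
\end{equation}
\end{hypothesis}

From now on $0<\eps\le1/(4\kappa)$. A further restriction on $\eps$ is made only in Proposition \ref{prop:hwi}. The letters $c,C$ denote positive constants that may change from line to line and depend only on $d,F_1,F_2,h,K$.

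\subsection{Elementary consequences of the hypotheses}
Treating $r\le r_0$ and $r\ge r_0$ separately, and noting that $F_j''\ge c$ in the second case, we find for all $r>0$
\begin{equation}\label{eq:F}
r^2+F_j'(r)\le C\big(r+F_j(r)\big),\quad
\min\{1,F_j'(r)\}\le C\min\{r,F_j''(r)\},\quad
r+\frac1{F_j''(r)}\ge c .
\end{equation}
Put $F(\rr):=F_1(r_1)+F_2(r_2)$ and $G:=F+\eps h$. For a function $f$, let
\[
b_f(\rr|\bar\rr):=f(\rr)-f(\bar\rr)-\nabla f(\bar\rr)\cdot(\rr-\bar\rr).
\]
By \eqref{eq:swap}, $|\partial_{r_i}\partial_{r_j}h|\le\kappa\min\{F_i'',F_j''\}$, so $\pm\nabla^2h\le2\kappa\nabla^2F$. Integration gives
\begin{equation}\label{eq:hess}
|b_h|\le2\kappa b_F,\qquad b_G\ge\tfrac12b_F,\qquad
\tfrac12F\le G\le\tfrac32F,\qquad\tfrac12F_j'\le\partial_{r_j}G\le\tfrac32F_j'.
\end{equation}
In particular $G$ is convex. We call $\pp=\nabla G(\rr)$ the \emph{pressures} of $\rr$, and likewise write $\pp=\nabla G(\rrho)$ for a pair of densities. Note that $p_j>0$ exactly where $\rho_j>0$.

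\begin{lemma}\label{lem:Theta}
There is a map $\Theta\in C^1(\R^2;\R^2)$, depending on $\eps$, such that for $\rr\in\Rnn^2$ with pressures $\pp$,
\begin{equation}\label{eq:Theta}
\nabla h(\rr)=\Theta(\pp),\qquad\text{and hence}\qquad F_j'(r_j)=p_j-\eps\Theta_j(\pp).
\end{equation}
Both $\Theta$ and its Jacobian $\dff\Theta=(\Theta_{j,i})$ vanish outside $\Rp^2$. The Jacobian is bounded and locally Lipschitz, uniformly in $\eps$, and
\begin{equation}\label{eq:Thetaswap}
\Big(r_j+\frac1{F_j''(r_j)}\Big)\Theta_{j,i}(\pp)^2\le Cr_i\qquad\text{if }r_j>0 .
\end{equation}
For $\bar\rr\in[0,H]^2$ with pressures $\bar\pp$, and with a constant that also depends on $H$,
\begin{equation}\label{eq:thetabreg}
|\rr|\,|\dff\Theta(\pp)-\dff\Theta(\bar\pp)|^2\le C_H\,b_F(\rr|\bar\rr).
\end{equation}
\end{lemma}

\begin{proof}
Since $\theta$ and $\dff\theta$ vanish on $\partial\Rnn^2$, the extension of $\theta$ by zero is $C^1$ on $\R^2$ with a locally Lipschitz Jacobian, and $\|\eps\dff\theta\|\le\frac12$. Thus $\Gamma:=\mathrm{id}+\eps\theta$ is a $C^1$-diffeomorphism of $\R^2$ with a $2$-Lipschitz inverse. It is the identity outside $\Rp^2$, and $\Gamma(\uu)=\pp$. Set $\Theta:=\theta\circ\Gamma^{-1}$. With the $2\times2$ matrix $A=\dff\theta(\uu)$,
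\[
\dff\Theta(\Gamma(\uu))=A(\mathbf 1+\eps A)^{-1}=\frac{A+\eps(\det A)\mathbf 1}{\det(\mathbf 1+\eps A)},\qquad\det(\mathbf 1+\eps A)\ge\tfrac12 .
\]
So $\dff\Theta$ is locally Lipschitz, and $\Theta_{j,i}(\pp)$ obeys the bound \eqref{eq:swap} with $3\kappa$ in place of $\kappa$. This gives $r_j\Theta_{j,i}^2\le Cr_i$. By \eqref{eq:F}, it also gives $\Theta_{j,i}^2\le C\min\{1,u_j\}\min\{1,u_i\}\le CF_j''(r_j)r_i$, which proves \eqref{eq:Thetaswap}.

For \eqref{eq:thetabreg}, note that $b_F(\rr|\bar\rr)$ is the sum of the non-negative terms $b_j=\int_{\bar r_j}^{r_j}(F_j'(s)-\bar u_j)\dd s$. If $\rr\in[0,H+2]^2$, the left-hand side of \eqref{eq:thetabreg} is at most $C_H|\uu-\bar\uu|^2$, and
\[
(u_j-\bar u_j)^2=2\int_{\bar r_j}^{r_j}(F_j'(s)-\bar u_j)F_j''(s)\dd s\le C_Hb_j .
\]
Otherwise the larger component $r_j$ exceeds $H+2$. Then $b_j\ge(r_j-H-1)(F_j'(H+1)-F_j'(H))\ge|\rr|/C_H$, which suffices because $\dff\Theta$ is bounded.
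\end{proof}

The kernel satisfies $\frac\lambda2|z|^2\le K(z)\le\frac{C_K}2|z|^2$. Its gradient is odd and $C_K$-Lipschitz, so for $\mu,\nu\in\prb$,
\begin{equation}\label{eq:KLip}
|\nabla K*(\mu-\nu)|\le C_K\wass(\mu,\nu)\qquad\text{on }\Rd .
\end{equation}

\begin{lemma}\label{lem:bounds}
Every $\rrho\in\sspc$ of finite energy satisfies
\begin{equation*}
\int\Big[|x|^2\rho_j+\rho_j|\nabla K*\rho_{j'}|^2+\rho_j^2+p_j+|\rho_j\log\rho_j|\Big]\dd x\le C\big(1+\me(\rrho)\big).
\end{equation*}
The sublevels of $\me$ in $\sspc$ are narrowly compact. In particular, $\me$ is narrowly lower semi-continuous on $\sspc$.
\end{lemma}

\begin{proof}
The means of $\rho_1$ and $\rho_2$ are opposite, so
\[
\int|x|^2(\rho_1+\rho_2)\dd x\le\iint|x-y|^2\rho_1(x)\rho_2(y)\dd x\dd y\le\frac2\lambda\me(\rrho).
\]
This bounds the first term, and by $|\nabla K(z)|\le C_K|z|$ also the second. For the next two use \eqref{eq:F} and \eqref{eq:hess}, and for the last use $|r\log r|\le r^2+r|x|^2+e^{-|x|^2}$.

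A sequence in a sublevel therefore has a subsequence that converges narrowly, weakly in $L^2$, and with its first moments. The functional $\int G(\rrho)\dd x$ is convex and, by Fatou's lemma, strongly lower semi-continuous in $L^2$. Hence it is weakly lower semi-continuous. The interaction term is narrowly lower semi-continuous because $K$ is continuous and non-negative.
\end{proof}

We need McCann's tangent inequality \cite{McC} in a form that also covers densities of infinite Fisher information.

\begin{lemma}\label{lem:tangent}
Let $U$ be $F_1$, $F_2$ or $r\log r$. Let $\rho,\eta\in\prb$ be densities with $U(\rho),U(\eta)\in L^1$, and let $T$ be the optimal map from $\rho$ to $\eta$. Assume that $\rho$ is continuous, tends to zero at infinity, and is locally Lipschitz in $\{\rho>0\}$. Then
\begin{equation*}
\int\big[U(\rho)-U(\eta)\big]\dd x\le\liminf_{\delta\downarrow0}\int_{\{\rho>\delta\}}\rho\,\nabla U'(\rho)\cdot(x-T)\dd x .
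\end{equation*}
\end{lemma}

\begin{proof}
The function $P(r):=rU'(r)-U(r)$ is non-negative and increasing, and $P(\rho)\in L^1$ because $\rho$ is bounded. By McCann's condition, which $r\log r$ also satisfies, $s\mapsto e^sU(re^{-s})$ is convex. Its slope at $s=0$ is $-P(r)$. Write $T=\nabla\phi$ and $J=\det\nabla^2\phi$. Then \eqref{eq:jacobian} gives, with the last three integrals taken over $\{\rho>0\}$,
\[
\int[U(\rho)-U(\eta)]\dd x=\int\big[U(\rho)-JU(\rho/J)\big]\dd x\le\int P(\rho)\log J\dd x\le\int P(\rho)(\tr\nabla^2\phi-d)\dd x .
\]
The function $P_\delta:=(P(\rho)-P(\delta))_+$ is Lipschitz with compact support in the open set $\{\rho>0\}$, where $\phi$ is finite. Since $\tr\nabla^2\phi\le\Delta\phi$ there,
\[
\int P_\delta\,(\tr\nabla^2\phi-d)\dd x\le\int\nabla P_\delta\cdot(x-T)\dd x=\int_{\{\rho>\delta\}}\rho\,\nabla U'(\rho)\cdot(x-T)\dd x .
\]
Now let $\delta\downarrow0$ and use monotone convergence on the left.
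\end{proof}

\section{Existence and properties of minimizers}\label{sec:min}

For $\hat\rrho\in\sspc$ and $\tau\in(0,\infty]$, consider on $\prb^2$ the functional
\begin{equation}\label{eq:yosida}
\rrho\mapsto\me(\rrho)+\frac1{2\tau}\dst(\rrho,\hat\rrho)^2 .
\end{equation}
We set $1/\infty=0$, so that $\tau=\infty$ gives the energy itself.

\subsection{Existence and Euler-Lagrange system}

\begin{proposition}\label{prop:EL}
The functional \eqref{eq:yosida} attains its minimum over $\prb^2$ at some $\rrho\in\sspc$. For every such $\rrho$ there are functions $g_j:\Rd\to\R$, with $g_j+|\cdot|^2/(2\tau)$ convex, such that
\begin{equation}\label{eq:ELtau}
p_j=(g_j-K*\rho_{j'})_+\qquad\text{a.e. in }\Rd .
\end{equation}
If $\tau=\infty$, then $g_j$ is constant. If $\tau<\infty$, then $x+\tau\nabla g_j$ is the optimal map from $\rho_j$ to $\hat\rho_j$.
\end{proposition}

\begin{proof}
Any pair can be moved into $\sspc$ by translating both components by one vector $a$. This leaves $\me$ unchanged and lowers $\dst(\cdot,\hat\rrho)^2$ by $2|a|^2$. So there is a minimizing sequence in $\sspc$, and Lemma \ref{lem:bounds} provides a minimizer.

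By symmetry it suffices to treat $j=1$. Fix finite Borel representatives of the densities and an optimal plan $\gamma$ from $\rho_1$ to $\hat\rho_1$. Put
\[
f:=p_1+K*\rho_2,\qquad g_{x,y}(z):=f(x)+\frac{|x-y|^2-|z-y|^2}{2\tau},\qquad\Omega_N:=\{|x|+\rho_1+\rho_2\le N\}.
\]
Take Borel sets $A\subset\Omega_N\times\Rd$ and $Z\subset\Omega_N$. We relocate a fraction of the mass of $\gamma$ in $A$, spreading its first coordinate uniformly over $Z$. That is, we define $\gamma_s$ by
\[
\int\psi\dd\gamma_s=\int\psi\dd\gamma+s\int_A\int_Z\big[\psi(z,y)-\psi(x,y)\big]\dd z\dd\gamma(x,y).
\]
For small $s>0$ this is a probability measure with second marginal $\hat\rho_1$. Its first marginal is $\rho_1+s\omega$, where $\omega$ is bounded and vanishes outside $\Omega_N$. Hence $s\mapsto\me(\rho_1+s\omega,\rho_2)$ has right derivative $\int f\omega\dd x$ at zero. Also $\wass(\rho_1+s\omega,\hat\rho_1)^2\le\int|x-y|^2\dd\gamma_s$, with equality at $s=0$. Minimality therefore implies
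\[
\int_A\int_Z\big[f(z)-g_{x,y}(z)\big]\dd z\dd\gamma(x,y)\ge0 .
\]
As $A$, $Z$ and $N$ are arbitrary, the integrand is non-negative almost everywhere. By Fubini's theorem there is a set $\Sigma$ of full $\gamma$-measure such that $g_{x,y}\le f$ a.e. for each $(x,y)\in\Sigma$.

Let $g_1:=\sup_{(x,y)\in\Sigma}g_{x,y}$, which is constant if $\tau=\infty$. The functions $g_{x,y}+|\cdot|^2/(2\tau)$ are affine, so a countable subfamily has the same supremum, and $g_1\le f$ a.e. The convex function $g_1+|\cdot|^2/(2\tau)$ is thus finite a.e., and so everywhere.

For $\gamma$-a.e. $(x,y)$, the function $g_1$ is differentiable at $x$, and $g_1(x)\le f(x)=g_{x,y}(x)\le g_1(x)$. So $g_{x,y}$ touches $g_1$ from below at $x$, which for $\tau<\infty$ forces $y=x+\tau\nabla g_1(x)$. We have also shown that $g_1-K*\rho_2\le p_1$ a.e., with equality a.e. on $\{\rho_1>0\}=\{p_1>0\}$. This is \eqref{eq:ELtau}.
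\end{proof}

\subsection{Properties of the energy minimizer}
For the rest of the paper, fix a minimizer $\bar\rrho\in\sspc$ of $\me$, with pressures $\bar\pp$. Proposition \ref{prop:EL} with $\tau=\infty$ gives \eqref{eq:EL}, that is,
\[
\bar p_j=(q_j)_+,\qquad q_j:=C_j-K*\bar\rho_{j'}.
\]
Here $C_j>0$, because $K\ge0$ and $\bar p_j\not\equiv0$. By \eqref{eq:Theta}, $\bar\rho_j$ is continuous. At each point, either $\bar\pp=\qq$, or both lie outside $\Rp^2$. Therefore
\begin{equation}\label{eq:V}
V_j:=\partial_{r_j}h(\bar\rrho)=\Theta_j(\qq),\qquad\dff\Theta(\bar\pp)=\dff\Theta(\qq).
\end{equation}

\begin{lemma}\label{lem:steady}
There are $H$ and $R$, independent of $\eps$, such that $\bar\rho_j\le H$ on $\Rd$ and $\bar\rho_j=0$ outside the ball $B_R$. Moreover, $|\nabla q_j|\le C(1+|x|)$, and $\nabla V_j$ is $C$-Lipschitz on $\Rd$.
\end{lemma}

\begin{proof}
Comparison with a fixed pair gives $\me(\bar\rrho)\le C$, so the second moments of $\bar\rrho$ are at most $C$. Hence $\frac\lambda4|x|^2-C\le K*\bar\rho_{j'}\le C(1+|x|^2)$ and $|\nabla q_j|\le C(1+|x|)$. At some $x\in B_1$ we have $\bar\rho_j(x)\le1/|B_1|$, and so $C_j\le\bar p_j(x)+K*\bar\rho_{j'}(x)\le C$. It follows that $\frac12F_j'(\bar\rho_j)\le\bar p_j\le(C-\frac\lambda4|x|^2)_+$, which provides $H$ and $R$.

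The field $\nabla V_j=\sum_i\Theta_{j,i}(\qq)\nabla q_i$ is continuous and vanishes outside $B_R$. On $\overline{B_R}$, all of its factors are bounded and Lipschitz, uniformly in $\eps$.
\end{proof}

\section{Minimizing movement scheme}\label{sec:jko}

For $\tau<\infty$, we call a minimizer $\rrho\in\sspc$ of \eqref{eq:yosida} a \emph{$\tau$-step} from $\hat\rrho$.

\subsection{Regularity of a single step}
For a pair with weakly differentiable pressures, define
\[
v_j:=\nabla(p_j+K*\rho_{j'}),\qquad\md(\rrho):=\|\vv\|_\rrho^2 .
\]
We call $\rrho\in\sspc$ \emph{regular} if it has finite energy, its pressures are locally Lipschitz and tend to zero at infinity, and $\md(\rrho)<\infty$. By \eqref{eq:Theta}, the components of a regular pair meet the assumptions on $\rho$ in Lemma \ref{lem:tangent}. With $Q:=\sum_i\rho_i|\nabla p_i|^2$, we obtain from \eqref{eq:Thetaswap} and Lemma \ref{lem:bounds} that
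\begin{equation}\label{eq:Q}
\Big(\rho_j+\frac1{F_j''(\rho_j)}\Big)\big|\nabla[\Theta_j(\pp)]\big|^2\le CQ\ \text{ on }\{\rho_j>0\},\qquad\int Q\dd x\le C\big(1+\me(\rrho)+\md(\rrho)\big).
\end{equation}

\begin{lemma}\label{lem:regular}
Every $\tau$-step $\rrho$ from $\hat\rrho$ is regular. The optimal map from $\rho_j$ to $\hat\rho_j$ is $x+\tau v_j$, and
\begin{equation}\label{eq:stepenergy}
\dst(\rrho,\hat\rrho)^2=\tau^2\md(\rrho),\qquad\me(\rrho)+\frac\tau2\md(\rrho)\le\me(\hat\rrho).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda=C_K+1/\tau$. By \eqref{eq:ELtau}, $p_j+\frac\Lambda2|\cdot|^2$ is the maximum of two convex functions. Thus $p_j$ is locally Lipschitz, and Jensen's inequality gives
\[
p_j(x)\le\frac1{|B_\delta|}\int_{B_\delta(x)}p_j\dd y+\frac\Lambda2\delta^2\qquad\text{for all }\delta>0 .
\]
As $p_j\in L^1$, it tends to zero at infinity. On the open set $\{p_j>0\}$ we have $v_j=\nabla g_j$, which identifies the optimal map and the distance. The inequality follows by using $\hat\rrho$ as a competitor in \eqref{eq:yosida}.
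\end{proof}

The entropy $\mh(\rrho):=\sum_j\int\rho_j\log\rho_j\dd x$ controls the pressure gradients also near vacuum.

\begin{lemma}\label{lem:H1}
If $\hat\rrho\in\sspc$ has finite energy and $\rrho$ is a $\tau$-step from $\hat\rrho$, then
\[
c\,\|\nabla\pp\|_{L^2}^2\le\frac{\mh(\hat\rrho)-\mh(\rrho)}\tau+C\big(1+\me(\rrho)+\md(\rrho)\big).
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:tangent} with $U=r\log r$ and $T=x+\tau v_j$ yields
\[
\limsup_{\delta\downarrow0}\int_{\{\rho_j>\delta\}}\nabla\rho_j\cdot\nabla(p_j+K*\rho_{j'})\dd x\le\frac1\tau\int\big[\hat\rho_j\log\hat\rho_j-\rho_j\log\rho_j\big]\dd x .
\]
The contribution of the kernel is $-\int(\rho_j-\delta)_+\,\Delta K*\rho_{j'}\dd x\ge-dC_K$. On $\{\rho_j>0\}$ we have $F_j''(\rho_j)\nabla\rho_j=\nabla p_j-\eps\nabla[\Theta_j(\pp)]$. So by Young's inequality, \eqref{eq:Q} and the last bound in \eqref{eq:F},
\[
\nabla\rho_j\cdot\nabla p_j\ge\frac{|\nabla p_j|^2-\eps^2|\nabla[\Theta_j(\pp)]|^2}{2F_j''(\rho_j)}\ge c|\nabla p_j|^2-CQ .
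\]
Since $\nabla p_j=0$ a.e. on $\{\rho_j=0\}$, summation over $j$ finishes the proof.
\end{proof}

\subsection{Convergence to a weak solution}
Let $\rrho^0\in\sspc$ have finite energy $E^0$. For $\tau\in(0,1]$ and $n\ge1$, choose a $\tau$-step $\rrho^n$ from $\rrho^{n-1}$. Set $\rrho^\tau(t):=\rrho^{\lceil t/\tau\rceil}$, and denote the associated fields by $\pp^\tau$ and $\vv^\tau$.

\begin{proposition}\label{prop:limit}
Along some sequence $\tau\downarrow0$, the pairs $\rrho^\tau(t)$ converge narrowly for every $t\ge0$. The limit curve $\rrho$ has the properties in the second item of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
\emph{Narrow convergence.} Summation of \eqref{eq:stepenergy} and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:apriori}
\me(\rrho^\tau(t))\le E^0,\qquad\int_0^\infty\md(\rrho^\tau)\dd t\le2E^0,\qquad\dst(\rrho^\tau(s),\rrho^\tau(t))^2\le2E^0(|t-s|+\tau).
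\end{equation}
So the curves stay in one narrowly compact sublevel and are equicontinuous for $\dst$ in the limit $\tau\downarrow0$. By the Arzel\`a-Ascoli theorem in the form \cite[Proposition 3.3.1]{AGS}, such curves have a subsequence that converges narrowly at every time. The limit lies in the same sublevel and satisfies $\rrho(0)=\rrho^0$ and $\dst(\rrho(s),\rrho(t))^2\le2E^0|t-s|$. It is weakly continuous in $L^2$, and so has a jointly measurable representative.

\emph{Strong convergence.} Fix $t_*>0$ and put $N_\tau(t):=\|\nabla\pp^\tau(t)\|_{L^2}^2$. When Lemma \ref{lem:H1} is summed over the steps, the entropies telescope, and they are bounded by Lemma \ref{lem:bounds}. Hence $\int_0^{t_*}N_\tau\dd t\le L$ with $L$ independent of $\tau$.

Fix $t>0$ and $M>0$, and consider any subsequence along which $N_\tau(t)\le M$. The pressures $\pp^\tau(t)$ are bounded in $L^1$, hence in $H^1_{loc}$ by Poincar\'e's inequality. By Rellich's theorem a further subsequence converges a.e., and by \eqref{eq:Theta} so do the densities. These are tight and bounded in $L^2$, so they converge in $L^1$, necessarily to $\rrho(t)$. This shows that
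\[
\|\rrho^\tau(t)-\rrho(t)\|_{L^1}\,\mathbf 1_{\{N_\tau(t)\le M\}}\to0\qquad\text{for every }t>0 .
\]
Dominated convergence and Chebyshev's inequality give $\limsup_\tau\int_0^{t_*}\|\rrho^\tau-\rrho\|_{L^1}\dd t\le4L/M$. As $M$ is arbitrary, $\rrho^\tau\to\rrho$ in $L^1((0,t_*)\times\Rd)$.

\emph{The equation.} We work on a cylinder $(0,t_*)\times B$, with any ball $B$. The pressures $\pp^\tau$ converge in measure to $\pp=\nabla G(\rrho)$ and are bounded in $L^2(0,t_*;H^1(B))$, so they converge weakly in that space. By \eqref{eq:Theta}, it also contains $F_j'(\rho_j)$ and $\partial_{r_j}h(\rrho)$. The fields $\nabla K*\rho_{j'}^\tau$ converge pointwise and boundedly, by narrow convergence and the moment bound. Thus $v_j^\tau\rightharpoonup v_j$ weakly in $L^2$.

Since $(\rho_j^\tau)^{1/2}\to\rho_j^{1/2}$ strongly in $L^2$, we get $(\rho_j^\tau)^{1/2}v_j^\tau\rightharpoonup\rho_j^{1/2}v_j$ weakly in $L^1$. By \eqref{eq:apriori}, this convergence also holds weakly in $L^2$. Multiplying by $(\rho_j^\tau)^{1/2}$ once more shows that $\rho_j^\tau v_j^\tau\rightharpoonup\rho_jv_j$ weakly in $L^1$.

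Finally, let $\zeta\in C_c^\infty(\Rp\times\Rd)$. For $t\ge\tau$, the map $x+\tau v_j^\tau(t)$ pushes $\rho_j^\tau(t)$ to $\rho_j^\tau(t-\tau)$. So by Taylor's formula,
\[
\bigg|\int\Big[\frac{\rho_j^\tau(t)-\rho_j^\tau(t-\tau)}\tau\,\zeta(t)+\rho_j^\tau(t)\,v_j^\tau(t)\cdot\nabla\zeta(t)\Big]\dd x\bigg|\le\frac\tau2\|\nabla^2\zeta\|_\infty\,\md(\rrho^\tau(t)).
\]
Integrate in $t$ and move the difference quotient onto $\zeta$. The right-hand side becomes $O(\tau)$ by \eqref{eq:apriori}, and the limit $\tau\downarrow0$ gives \eqref{eq:weak}.
\end{proof}

\section{Exponential convergence to equilibrium}\label{sec:exp}

For $\rrho\in\sspc$ of finite energy, define the non-negative quantities
\[
\mr(\rrho):=\me(\rrho)-\me(\bar\rrho),\qquad\mb(\rrho):=\int b_F(\rrho|\bar\rrho)\dd x .
\]

\subsection{An HWI inequality for the energy}

\begin{lemma}\label{lem:B}
We have $\mb(\rrho)\le2\mr(\rrho)+C_K\dst(\rrho,\bar\rrho)^2$.
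\end{lemma}

\begin{proof}
Since $\rho_j$ and $\bar\rho_j$ have equal mass,
\[
\mr(\rrho)=\int b_G(\rrho|\bar\rrho)\dd x+\sum_j\int(\bar p_j-q_j)(\rho_j-\bar\rho_j)\dd x+\int(\rho_1-\bar\rho_1)\,K*(\rho_2-\bar\rho_2)\dd x .
\]
The first term is at least $\frac12\mb(\rrho)$. The second is non-negative, because $\bar p_j-q_j$ is non-negative and vanishes where $\bar\rho_j>0$. By \eqref{eq:KLip}, the third is at least $-C_K\wass(\rho_1,\bar\rho_1)\wass(\rho_2,\bar\rho_2)\ge-\frac{C_K}2\dst(\rrho,\bar\rrho)^2$.
\end{proof}

\begin{proposition}\label{prop:hwi}
Every regular $\rrho$ satisfies, with $w:=\dst(\rrho,\bar\rrho)$,
\begin{equation}\label{eq:hwi}
(1-C\eps)\,\mr(\rrho)+\Big(\frac\lambda2-C\eps\Big)w^2\le(1+C\eps)\,w\sqrt{\md(\rrho)} .
\end{equation}
Consequently, there are $\bar\eps,C_0>0$ such that for $\eps\le\bar\eps$ one has $\lambda_\eps=\lambda-C_0\eps>0$ and
\begin{equation}\label{eq:PL}
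2\lambda_\eps\mr(\rrho)\le\md(\rrho),\qquad\dst(\rrho,\bar\rrho)^2\le C\md(\rrho).
\end{equation}
\end{proposition}

\begin{proof}
We omit the argument $\rrho$ of the functionals. Let $T_j$ be the optimal map from $\rho_j$ to $\bar\rho_j$, and let $\xi_j:=x-T_j$, so that $\|\xxi\|_\rrho=w$.

\emph{Step 1: the convex terms.} By \eqref{eq:Q}, the field $\nabla F_j'(\rho_j)=\nabla p_j-\eps\nabla[\Theta_j(\pp)]$ is square integrable with respect to $\rho_j$. So Lemma \ref{lem:tangent} gives
\[
\int\big[F_j(\rho_j)-F_j(\bar\rho_j)\big]\dd x\le\int\rho_j\big(\nabla p_j-\eps\nabla[\Theta_j(\pp)]\big)\cdot\xi_j\dd x .
\]
Next, integrate the inequality
\[
K(x-y)-K\big(T_1(x)-T_2(y)\big)\le\nabla K(x-y)\cdot\big(\xi_1(x)-\xi_2(y)\big)-\frac\lambda2|\xi_1(x)-\xi_2(y)|^2
\]
against $\rho_1(x)\rho_2(y)$. Both pairs lie in $\sspc$, so $\int\rho_1\xi_1\dd x=-\int\rho_2\xi_2\dd x$, and the square integrates to at least $w^2$. Adding up, we obtain
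\begin{equation}\label{eq:S}
\mr+\frac\lambda2w^2\le\langle\vv,\xxi\rangle_\rrho+\eps S,\qquad
S:=\int\big[h(\rrho)-h(\bar\rrho)\big]\dd x-\sum_j\int\rho_j\nabla[\Theta_j(\pp)]\cdot\xi_j\dd x .
\end{equation}

\emph{Step 2: the coupling.} By \eqref{eq:hess}, and because $\nabla V_j$ is Lipschitz,
\[
\int\big[h(\rrho)-h(\bar\rrho)\big]\dd x\le2\kappa\mb+\sum_j\int\rho_j\big[V_j-V_j(T_j)\big]\dd x\le2\kappa\mb+Cw^2+\sum_j\int\rho_j\nabla V_j\cdot\xi_j\dd x .
\]
Hence $S\le2\kappa\mb+Cw^2+w\|\zz\|_\rrho$, where by \eqref{eq:V}
\[
z_j:=\nabla\big[\Theta_j(\pp)-\Theta_j(\qq)\big]=\sum_i\Theta_{j,i}(\pp)\nabla(p_i-q_i)+\sum_i\big(\Theta_{j,i}(\pp)-\Theta_{j,i}(\bar\pp)\big)\nabla q_i .
\]
In the first sum, $|\nabla(p_i-q_i)|\le|v_i|+C_Kw$ by \eqref{eq:KLip}. In the second, $|\nabla q_i|\le C(1+|x|)\le C(1+|\xi_j|)$ holds $\rho_j$-a.e., because $|T_j|\le R$. Now \eqref{eq:Thetaswap}, \eqref{eq:thetabreg} and the boundedness of $\dff\Theta$ give
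\[
\rho_j|z_j|^2\le C\Big(\sum_i\rho_i\big(|v_i|^2+w^2\big)+b_F(\rrho|\bar\rrho)+\rho_j|\xi_j|^2\Big),
\]
and therefore
\begin{equation}\label{eq:z}
\|\zz\|_\rrho^2\le C(\md+\mb+w^2).
\end{equation}

\emph{Step 3: absorption.} By \eqref{eq:z} and Lemma \ref{lem:B}, $S\le C(\mr+w^2+w\sqrt\md)$, which is \eqref{eq:cartoon}. Inserting this into \eqref{eq:S} proves \eqref{eq:hwi}. If $C\eps\le\min\{\frac12,\frac\lambda4\}$, the second inequality in \eqref{eq:PL} follows from $\mr\ge0$. Young's inequality turns \eqref{eq:hwi} into
\[
\frac{2(\lambda-2C\eps)(1-C\eps)}{(1+C\eps)^2}\,\mr\le\md,
\]
which gives the first.
\end{proof}

From now on $\eps\le\bar\eps$.

\begin{corollary}\label{cor:unique}
Every $\hat\rrho\in\sspc$ of finite energy satisfies $\dst(\hat\rrho,\bar\rrho)^2+\mb(\hat\rrho)\le C\mr(\hat\rrho)$. In particular, $\bar\rrho$ is the only minimizer of $\me$ in $\sspc$, and its components are radial.
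\end{corollary}

\begin{proof}
Let $\rrho$ be a $1$-step from $\hat\rrho$. By \eqref{eq:stepenergy} and \eqref{eq:PL},
\[
\dst(\hat\rrho,\bar\rrho)\le\dst(\hat\rrho,\rrho)+\dst(\rrho,\bar\rrho)\le C\sqrt{\md(\rrho)}\le C\sqrt{2\mr(\hat\rrho)} .
\]
This implies uniqueness, and with Lemma \ref{lem:B} the bound on $\mb$. Orthogonal maps of $\Rd$ preserve $\sspc$ and $\me$, so they fix $\bar\rrho$.
\end{proof}

\subsection{Exponential decay}
Combining \eqref{eq:stepenergy} directly with \eqref{eq:PL} would give only half of the rate. As in \cite{CCSW}, we recover the other half by varying the step size.

\begin{lemma}\label{lem:step}
If $\hat\rrho\in\sspc$ has finite energy, then every $\tau$-step $\rrho$ from $\hat\rrho$ satisfies $(1+\lambda_\eps\tau)^2\,\mr(\rrho)\le\mr(\hat\rrho)$.
\end{lemma}

\begin{proof}
For $s>0$ let $e(s):=\min\big[\mr+\frac1{2s}\dst(\cdot,\hat\rrho)^2\big]$, so that $0\le e(s)\le\mr(\hat\rrho)$. This is a concave function of $1/s$, hence locally Lipschitz. For any $s$-step $\rrho_s$ we have $e(s)=\mr(\rrho_s)+\frac s2\md(\rrho_s)$, and so by \eqref{eq:PL}
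\begin{equation}\label{eq:envelope}
(1+\lambda_\eps s)\,\mr(\rrho_s)\le e(s)\le\frac{1+\lambda_\eps s}{2\lambda_\eps}\,\md(\rrho_s).
\end{equation}
The function $\sigma\mapsto\mr(\rrho_s)+\frac1{2\sigma}\dst(\rrho_s,\hat\rrho)^2$ touches $e$ from above at $s$. Thus $e'(s)=-\frac12\md(\rrho_s)$ wherever the derivative exists. By the second inequality in \eqref{eq:envelope}, $(1+\lambda_\eps s)e(s)$ is non-increasing, and hence at most $\mr(\hat\rrho)$. The first inequality, at $s=\tau$, gives the claim.
\end{proof}

It remains to pass from the energy to the $L^1$ norm.

\begin{lemma}\label{lem:CK}
Every $\rrho\in\sspc$ of finite energy satisfies $\|\rrho-\bar\rrho\|_{L^1}^2\le C\mr(\rrho)$.
\end{lemma}

\begin{proof}
Fix $j$ and write $\beta=\beta_j$. On $[0,H]$ we have $cr^\beta\le F_j''(r)\le Cr^\beta$. So for $0\le r\le\bar r\le H$,
\[
b_{F_j}(r|\bar r)=(\bar r-r)^2\int_0^1(1-s)F_j''\big((1-s)\bar r+sr\big)\dd s\ge c\,\bar r^{\beta}(\bar r-r)^2 .
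\]
By equality of the masses and the Cauchy-Schwarz inequality,
\[
\|\rho_j-\bar\rho_j\|_{L^1}^2=4\Big(\int(\bar\rho_j-\rho_j)_+\dd x\Big)^2\le C\,\mb(\rrho)\int_{\{\bar\rho_j>0\}}\bar\rho_j^{-\beta}\dd x .
\]
The function $q_j$ is radial and concave, and it is positive precisely on a ball $B_{R_j}$ with $R_j\le R$. Its maximum $q_j(0)$ is at least $\frac12F_j'(1/|B_R|)$, because $\bar\rho_j$ has unit mass. Hence $\bar\rho_j^{\beta+1}\ge cq_j\ge c(1-|x|/R_j)$ on $B_{R_j}$. As $\beta/(\beta+1)<1$, the last integral is at most $C$. Corollary \ref{cor:unique} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first item was shown in Section \ref{sec:min} and Corollary \ref{cor:unique}, and the second in Proposition \ref{prop:limit}. Iterating Lemma \ref{lem:step} gives
\[
\mr(\rrho^\tau(t))\le(1+\lambda_\eps\tau)^{-2t/\tau}\,\mr(\rrho^0)\qquad\text{for all }t\ge0 .
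\]
Since $\me$ is narrowly lower semi-continuous on $\sspc$, the limit $\tau\downarrow0$ yields \eqref{eq:decay}. Then \eqref{eq:decayL1} follows from Lemma \ref{lem:CK}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARSW} L.~Alasio, H.~Ranetbauer, M.~Schmidtchen, and M.-T.~Wolfram. Trend to equilibrium for systems with small cross-diffusion. \emph{ESAIM Math. Model. Numer. Anal.} 54 (2020).

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Second edition, Birkh\"auser, 2008.

\bibitem{BMZ} L.~Beck, D.~Matthes, and M.~Zizza. Exponential convergence to equilibrium for coupled systems of nonlinear degenerate drift diffusion equations. \emph{SIAM J. Math. Anal.} 55 (2023). arXiv:2112.05810.

\bibitem{BC} A.~Blanchet and G.~Carlier. Optimal transport and Cournot-Nash equilibria. \emph{Math. Oper. Res.} 41 (2016). arXiv:1206.6571.

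\bibitem{CMV} J.~A.~Carrillo, R.~J.~McCann, and C.~Villani. Kinetic equilibration rates for granular media and related equations: entropy dissipation and mass transportation estimates. \emph{Rev. Mat. Iberoam.} 19 (2003).

\bibitem{CCSW} Y.~Chen, S.~Chewi, A.~Salim, and A.~Wibisono. Improved analysis for a proximal algorithm for sampling. \emph{Conference on Learning Theory}, 2022. arXiv:2202.06386.

\bibitem{CGH} D.~Cordero-Erausquin, W.~Gangbo, and C.~Houdr\'e. Inequalities for generalized entropy and optimal transportation. \emph{Contemp. Math.} 353 (2004).

\bibitem{DEF} M.~Di~Francesco, A.~Esposito, and S.~Fagioli. Nonlinear degenerate cross-diffusion systems with nonlocal interaction. \emph{Nonlinear Anal.} 169 (2018).

\bibitem{DJ} M.~Dus and A.~J\"ungel. A review of compactness methods for cross-diffusion systems seen as Wasserstein gradient flows. arXiv:2604.01819, 2026.

\bibitem{GJ} N.~Geltner and A.~J\"ungel. Large-time asymptotics for general cross-diffusion systems and novel convex Sobolev inequalities. arXiv:2609.27477, 2026.

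\bibitem{JKO} R.~Jordan, D.~Kinderlehrer, and F.~Otto. The variational formulation of the Fokker-Planck equation. \emph{SIAM J. Math. Anal.} 29 (1998).

\bibitem{MMP} J.~M.~Machado, G.~Mazanti, and L.~Pfeiffer. From Nash to Cournot-Nash equilibria via $\Gamma$-convergence. arXiv:2509.02205, 2025.

\bibitem{MP} D.~Matthes and C.~Parsch. Convergence to equilibrium for cross diffusion systems with nonlocal interaction. arXiv:2406.10075, 2024.

\bibitem{McC} R.~J.~McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128 (1997).

\bibitem{OV} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173 (2000).

\bibitem{RS} R.~Rossi and G.~Savar\'e. Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 2 (2003).

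\bibitem{Vill} C.~Villani. \emph{Topics in optimal transportation}. American Mathematical Society, 2003.

\bibitem{Zinsl} J.~Zinsl. Geodesically convex energies and confinement of solutions for a multi-component system of nonlocal interaction equations. \emph{NoDEA Nonlinear Differential Equations Appl.} 23 (2016).

\end{thebibliography}

\end{document}
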